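\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Minimal surfaces as singularities]{Every closed embedded minimal surface is a singularity of a $Q$-valued energy minimizing map}
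\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $Q$-valued energy minimizing map from a domain in $\R^N$ into a closed Riemannian manifold $\MN$ is H\"older continuous outside a set of dimension at most $N-3$. We prove that every closed embedded minimal surface in $\MN$, whatever its topology, codimension and Morse index, is the image of a minimizing tangent map on $\R^3$ once $Q$ is large.\\
For large $Q$ the bound $N-3$ is therefore attained for every target of dimension two or three, for all round spheres, and for a generic metric on every closed manifold of dimension at least five. In particular the classical regularity theorems for negatively curved targets, spheres and hemispheres have no counterpart valid for all $Q$.
\end{abstract}

\maketitle

\section*{Introduction}
F.~Almgren proved in \cite{Almgren} that a $Q$-valued function minimizing the Dirichlet energy is H\"older continuous; see also C.~De Lellis and E.~Spadaro \cite{DS}. If the values are constrained to a closed Riemannian manifold $\MN$, discontinuities can occur. J.~Hirsch \cite{Hirsch} showed that a minimizer $u$ on $\Omega\subset\R^N$ is H\"older continuous outside a closed set $\sing_H u$ with
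\begin{equation}\label{eq:bound}
\dim_\h \sing_H u\le N-3 .
\end{equation}
Sphere targets had been treated by W.~Zhu \cite{Zhu}. J.~Hirsch, S.~Stuvard and D.~Valtorta \cite{HSV} added rectifiability and Minkowski bounds for $\sing_H u$.

For $Q=1$ the estimate \eqref{eq:bound} is due to R.~Schoen and K.~Uhlenbeck \cite{SU1}. A large part of the classical theory consists in improving it under geometric assumptions on the target:
\begin{itemize}
\item[(a)] if $\MN$ has nonpositive curvature, minimizers are smooth, \cite{SU1};
\item[(b)] minimizers into a closed hemisphere are smooth for $N\le 6$, \cite{SU2,GS};
\item[(c)] minimizers into the round sphere $\Sp^n$, $n\ge3$, are smooth for $N\le\min\{n,6\}$, \cite{SU2,LW,Li}.
\end{itemize}
Two results in this direction are known for $Q\ge2$, both from \cite{HSV}. Continuity holds if the target is nonpositively curved and simply connected, and there is a discontinuous two-valued minimizer into the flat torus.

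We show that, once all values of $Q$ are admitted, singularities in codimension three are the rule. They are at least as plentiful as embedded minimal surfaces.

\begin{theorem}\label{theo:main}
Let $\Sigma$ be a closed, connected, embedded two-dimensional minimal surface in a closed Riemannian manifold $\MN$. There is $Q_0$ such that for all $Q\ge Q_0$ and $N\ge3$ there exists a $0$-homogeneous energy minimizing map $u\in W^{1,2}_{loc}(\R^N,\A_Q(\MN))$ whose image is $\Sigma$ and for which
\[ \sing_H u=\{0\}\times\R^{N-3}. \]
For $N=3$ and $Q=Q_0$ the map $u$ is, on every ball, the only minimizer with its boundary values. Its density at the origin is $2\h^2(\Sigma)$ if $\Sigma$ is orientable and $4\h^2(\Sigma)$ otherwise.
\end{theorem}

The surface need not be stable or topologically essential. Existence theorems for minimal surfaces now give the following.

\begin{corollary}\label{cor:main}
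In each of the following cases, equality holds in \eqref{eq:bound} for some minimizer, for all large $Q$ and all $N\ge 3$:
\begin{itemize}
\item[(i)] $\dim\MN\in\{2,3\}$ and the metric is arbitrary;
\item[(ii)] $\MN$ is a round sphere $\Sp^n$, $n\ge3$; the minimizer then takes its values in a closed hemisphere;
\item[(iii)] $\dim \MN\ge5$ and the metric is generic in the sense of Baire;
\item[(iv)] $\dim\MN=4$, $H_2(\MN;\Z_2)\neq0$ and the metric is generic.
\end{itemize}
\end{corollary}

So (a) fails even for hyperbolic targets, and (b) and (c) fail already for $N=3$. If $\dim\MN\ge2$ and $\dim\MN\neq4$, no nonempty open condition on the metric of a closed target improves \eqref{eq:bound} for all $Q$. The corresponding Liouville theorems fail as well, even among continuous maps.

\begin{theorem}\label{theo:entire}
With $\Sigma$ and $Q_0$ as in theorem \ref{theo:main}, there is a continuous, nonconstant energy minimizing map $w:\R^3\to\A_{2Q_0}(\MN)$ with image $\Sigma$ and $\sup_{R>0}R^{-1}\int_{B_R}\abs{Dw}^2<\infty$.
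\end{theorem}

The minimizer of theorem \ref{theo:main} is explicit. For orientable $\Sigma$ it is the multivalued inverse $u(x)=g^{-1}(x/\abs{x})$ of a holomorphic map $g:\Sigma\to\Sp^2\subset\R^3$. If $\MN=\Sigma=\Sp^2$ and $g$ is the identity, this is the map $x/\abs{x}$. Its minimality was proved by H.~Brezis, J.-M.~Coron and E.~Lieb \cite{BCL}, and then by F.-H.~Lin \cite{Lin} with a null Lagrangian. Our starting point is Lin's null Lagrangian, which corresponds to the $\R^3$-valued form $g\sigma$, where $\sigma$ is the area form of $\Sigma$.

The difficulty is to extend this form from $\Sigma$ to $\MN$. The form $\sigma$ itself cannot be extended to a calibration if $\Sigma$ is unstable. The new observation is that $g\sigma$ can, provided $g$ oscillates rapidly. In that case $g\sigma$ has a very small primitive, and it can be cut off within a thin neighbourhood of $\Sigma$. Rapid oscillation forces $g$ to have large degree, and this is where many values are needed. Calibrations that vanish away from a minimal surface go back to G.~Lawlor's work on cones \cite{Lawlor}. To produce $g$ we use the rational maps of S.~Latt\`es \cite{Lattes} and a local form of J.~Hersch's balancing argument \cite{Hersch}.

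Some questions are left open. The proof needs $\Sigma$ to be embedded, so we do not reach every metric when $\dim\MN\ge4$. We do not determine the least possible $Q_0$; remark \ref{rem:eight} gives a lower bound in one case. The question of \cite{Hirsch} about the size of the branch set inside the H\"older regular set is not addressed here.

Section \ref{sec:def} fixes the notation and introduces calibrations. Section \ref{sec:cone} defines the candidate minimizers, and section \ref{sec:osc} constructs the oscillating holomorphic maps. The main estimate is in section \ref{sec:cal}. Minimality and uniqueness are proved in section \ref{sec:min}, and the remaining results in section \ref{sec:cons}. The appendix contains the version of Stokes' theorem that we use.

\tableofcontents

\section{Energy minimizing maps and calibrations}\label{sec:def}
Throughout, $\MN\subset\R^m$ is a smooth, closed, connected Riemannian manifold. We use the notation of \cite{DS,Hirsch}. The space of unordered $Q$-tuples of points of $\MN$ is $\A_Q(\MN)$. A map $u=\sum_{l}\llbracket u_l\rrbracket\in W^{1,2}_{loc}(\Omega,\A_Q(\MN))$ has approximate differentials $Du_l(x):\R^N\to T_{u_l(x)}\MN$ at a.e.\ $x$, and $\abs{Du}^2=\sum_l\abs{Du_l}^2$.

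The map $u$ is \emph{energy minimizing} if $\int_B\abs{Du}^2\le\int_B\abs{Dv}^2$ for every ball $B\subset\subset\Omega$ and every $v\in W^{1,2}_{loc}(\Omega,\A_Q(\MN))$ that agrees with $u$ near $\partial B$. The set $\sing_H u$ consists of the points having no neighbourhood on which $u$ is H\"older continuous. The \emph{density} of $u$ at $y$ is $\lim_{r\to0}r^{2-N}\int_{B_r(y)}\abs{Du}^2$.

For a $2$-form $\alpha$ on $\MN$ and a linear map $L:\R^3\to T_y\MN$ set
\[ L^\sharp\alpha=\bigl(\alpha(Le_2,Le_3),\ \alpha(Le_3,Le_1),\ \alpha(Le_1,Le_2)\bigr)\in\R^3 . \]
If $\gamma,\gamma'$ are covectors and we regard $\gamma\circ L$ and $\gamma'\circ L$ as vectors of $\R^3$, then
\begin{equation}\label{eq:cross}
L^\sharp(\gamma\wedge\gamma')=(\gamma\circ L)\times(\gamma'\circ L).
\end{equation}
For an $\R^3$-valued $2$-form $\omega=(\omega_1,\omega_2,\omega_3)$ we put
\[ \Phi_\omega(y,L)=\sum_{a=1}^3 e_a\cdot L^\sharp\omega_a . \]

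\begin{definition}\label{def:cal}
A \emph{calibration} is a smooth exact $\R^3$-valued $2$-form $\omega$ on $\MN$ such that
\[ \Phi_\omega(y,L)\le\tfrac12\abs{L}^2\quad\text{for all } y\in\MN \text{ and all } L:\R^3\to T_y\MN. \]
It \emph{calibrates} $u\in W^{1,2}_{loc}(\R^3,\A_Q(\MN))$ if $\Phi_\omega(u_l,Du_l)=\frac12\abs{Du_l}^2$ a.e.\ for every $l$.
\end{definition}

\begin{lemma}\label{lem:calmin}
Suppose $\omega$ calibrates $u$, and $v\in W^{1,2}_{loc}(\R^3,\A_Q(\MN))$ agrees with $u$ outside a ball $B$. Then
\begin{equation}\label{eq:deficit}
\int_B\abs{Dv}^2-\int_B\abs{Du}^2=\int_B\sum_{l=1}^Q\Bigl(\abs{Dv_l}^2-2\Phi_\omega(v_l,Dv_l)\Bigr)\ge0 .
\end{equation}
In particular $u$ is energy minimizing, and so is $(x,x')\mapsto u(x)$ on $\R^3\times\R^{N-3}$.
\end{lemma}

\begin{proof}
Write $\omega_a=d\beta_a$. By lemma \ref{lem:stokes}, the vector field $\sum_l Dv_l^\sharp\omega_a$ is the distributional curl of $\sum_l\beta_a\circ Dv_l$, and likewise for $u$. The two potentials agree outside $B$, so the difference of their curls has integral zero. Hence
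\[ \int_B\sum_l\Phi_\omega(v_l,Dv_l)=\int_B\sum_l\Phi_\omega(u_l,Du_l)=\frac12\int_B\abs{Du}^2, \]
which gives \eqref{eq:deficit}. For the last claim apply \eqref{eq:deficit} on almost every slice $\R^3\times\{x'\}$ and integrate in $x'$.
\end{proof}

Exactness of $\omega$ is essential here. It makes the argument valid for competitors with arbitrary discontinuities.

\section{The cone associated with a holomorphic map}\label{sec:cone}
Let $\Sigma\subset\MN$ be a closed, connected, embedded surface. If it is orientable, let $\hS$ be $\Sigma$ with a chosen orientation. Otherwise let $\hS$ be the oriented double cover and $\tau$ its deck transformation. In both cases $\iota:\hS\to\Sigma$ is the projection. The induced metric makes $\hS$ a Riemann surface, with area form $\sigma$. The sphere $\Sp^2\subset\R^3$ is oriented by the outer normal.

\begin{definition}
A map $g:\hS\to\Sp^2$ is \emph{admissible} if it is holomorphic and nonconstant and, when $\Sigma$ is not orientable, satisfies $g\circ\tau=-g$. For admissible $g$ of degree $Q$ we define
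\[ u_g:\R^3\setminus\{0\}\to\A_Q(\MN),\qquad u_g(x)=\sum_{p\in g^{-1}(x/\abs{x})}\llbracket\iota(p)\rrbracket, \]
where preimages are counted with multiplicity.
\end{definition}

Since $\tau^*\sigma=-\sigma$, the $\R^3$-valued form $g\sigma$ is well defined on $\Sigma$ in both cases. In local computations we identify $\Sigma$ with $\hS$. We write $\xi^\top=\xi-(\xi\cdot\theta)\theta$ for the projection of $\xi\in\R^3$ onto the complex line $T_\theta\Sp^2$.

\begin{lemma}\label{lem:sheet}
Let $\theta$ be a smooth map from an open subset of $\R^3$ to $\Sp^2$ such that
\begin{equation}\label{eq:lines}
D\theta(x)\xi=\lambda(x)\,\xi^\top\quad\text{for all }\xi\in\R^3,\text{ with }\lambda(x)\in\C\setminus\{0\}.
\end{equation}
If $f$ is the composition of $\theta$ with a smooth local inverse of $g$, then $Df\ne0$ and $\Phi_{g\sigma}(f,Df)=\frac12\abs{Df}^2$.
\end{lemma}

\begin{proof}
The map $L=Df(x)$ is the projection onto $T_\theta\Sp^2$ followed by an orientation preserving conformal isomorphism. Its rows $L^1,L^2$ in a positive orthonormal frame of $\hS$ therefore form a positive orthogonal basis of $T_\theta\Sp^2$, and they have equal length. By \eqref{eq:cross}, $L^\sharp\sigma=L^1\times L^2=\frac12\abs{L}^2\theta$. Since $g(f)=\theta$, the claim follows.
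\end{proof}

\begin{lemma}\label{lem:cone}
The map $u_g$ belongs to $W^{1,2}_{loc}(\R^3,\A_Q(\MN))$, its image is $\Sigma$, $\sing_H u_g=\{0\}$ and
\begin{equation}\label{eq:energy}
\int_{B_R}\abs{Du_g}^2=2R\,\h^2(\hS).
\end{equation}
Every calibration whose pull-back to $\Sigma$ equals $g\sigma$ calibrates $u_g$.
\end{lemma}

\begin{proof}
In suitable local coordinates $g$ is $z\mapsto z^k$, so $u_g$ is locally H\"older continuous on $\R^3\setminus\{0\}$. Its image is $\Sigma$. It is thus a nonconstant $0$-homogeneous map, and discontinuous at $0$.

Outside the finitely many rays through the critical values of $g$, the map $u_g$ is locally a sum of $Q$ smooth maps. By conformal invariance its energy on the unit sphere is $\int_{\hS}\abs{d\iota}^2=2\h^2(\hS)$, which gives \eqref{eq:energy}. A closed set of zero $\h^2$-measure is removable for $W^{1,2}$ functions on $\R^3$, so $u_g\in W^{1,2}_{loc}$. The last claim is lemma \ref{lem:sheet} with $\theta=x/\abs{x}$ and $\lambda=1/\abs{x}$.
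\end{proof}

\section{Holomorphic maps with small primitives}\label{sec:osc}
For an $\R^3$-valued $1$-form $\eta$ on $\Sigma$ we set $\norm{\eta}=\sup_\Sigma\sum_a\abs{\eta_a}$.

\begin{lemma}\label{lem:osc}
For every $\epsilon>0$ there are an admissible map $g$ and a smooth $\R^3$-valued $1$-form $\eta$ on $\Sigma$ with $d\eta=g\sigma$ and $\norm{\eta}\le\epsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: an admissible map $g_0$ exists.} If $\Sigma$ is orientable, take any nonconstant meromorphic function. Otherwise $\tau$ is an antiholomorphic involution without fixed points. By a theorem of E.~Witt \cite{Witt}, $-1$ is a sum of two squares in the function field of a real algebraic curve without real points. So $a^2+b^2=-1$ for meromorphic functions $a,b$ on $\hS$ with $a\circ\tau=\bar a$ and $b\circ\tau=\bar b$. Then $g_0=a+ib$ satisfies $g_0\circ\tau=-1/\bar g_0$. In stereographic coordinates $z\mapsto-1/\bar z$ is the antipodal map, so $g_0$ is nonconstant and admissible.

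\emph{Step 2: Latt\`es maps.} Let $\wp:E\to\Sp^2$ be the double cover branched over $\pm1,\pm i$. It is a torus $E=\C/\Gamma$. If we place the origin at a ramification point, the deck transformation is $t\mapsto-t$ and the ramification points are those with $2t=0$. For odd $n$ define a holomorphic map $R_n:\Sp^2\to\Sp^2$ by
\[ R_n(\wp(t))=\wp(nt). \]
The antipodal map permutes the branch points. It therefore lifts to an antiholomorphic automorphism $T(t)=c\bar t+t_0$ of $E$ with $2t_0=0$. As $n$ is odd, $nT(t)=T(nt)$, and so $R_n$ commutes with the antipodal map. Hence $g_n=R_n\circ g_0$ is admissible.

Let $\mu$ be the image under $\wp$ of the Haar probability measure of $E$. It is absolutely continuous and invariant under the antipodal map. For $\psi\in C^0(\Sp^2)$ the functions $\psi(\wp(nt))$ converge weakly-$*$ in $L^\infty(E)$ to their mean $\int\psi\,d\mu$, by the Riemann--Lebesgue lemma. The maps $\wp$ and $g_0$ are smooth coverings outside finite sets. Changing variables we obtain
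\begin{equation}\label{eq:weak}
\psi\circ g_n\overset{*}{\rightharpoonup}\int_{\Sp^2}\psi\,d\mu\quad\text{in }L^\infty(\hS).
\end{equation}
In particular $g_n\overset{*}{\rightharpoonup}0$ as maps into $\R^3$.

\emph{Step 3: balancing.} If $\Sigma$ is not orientable, $g_n$ has mean zero because $g_n\circ\tau=-g_n$, and we put $\tilde g_n=g_n$. Otherwise consider, for $b\in\R^3$ with $\abs{b}\le\frac12$, the M\"obius transformations of $\Sp^2$ given by
\[ M_b(\theta)=b+(1-\abs{b}^2)\frac{\theta+b}{\abs{\theta+b}^2}=\theta+2\bigl(b-(b\cdot\theta)\theta\bigr)+O(\abs{b}^2). \]
Let $F_n(b)$ be the mean of $M_b\circ g_n$ over $\hS$. By \eqref{eq:weak} and equicontinuity, $F_n$ converges uniformly to $F(b)=\int M_b\,d\mu$. For small $b\neq0$,
\[ F(b)\cdot b=2\int_{\Sp^2}\bigl(\abs{b}^2-(b\cdot\theta)^2\bigr)\,d\mu+O(\abs{b}^3)>0 . \]
So for each small $r$ and all large $n$ we have $F_n(b)\cdot b>0$ on $\abs{b}=r$. By Brouwer's theorem $F_n$ has zeros $b_n\to0$. Put $\tilde g_n=M_{b_n}\circ g_n$. In both cases $\tilde g_n$ is admissible, has mean zero, and converges weakly-$*$ to $0$.

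\emph{Step 4: the primitive.} Let $\phi_n:\hS\to\R^3$ be the solution of $\Delta\phi_n=\tilde g_n$ with mean zero. The $\phi_n$ are bounded in $W^{2,4}$, hence precompact in $C^1$. Every limit is harmonic with mean zero, so $\phi_n\to0$ in $C^1$. The forms $\eta_n=*d\phi_n$ satisfy $d\eta_n=\tilde g_n\sigma$ and tend to zero uniformly. If $\Sigma$ is not orientable, then $\phi_n\circ\tau=-\phi_n$ and $\tau$ reverses the sign of the Hodge star. So $\eta_n$ is $\tau$-invariant and descends to $\Sigma$. It remains to take $n$ large.
\end{proof}

\section{A calibration supported near a minimal surface}\label{sec:cal}
From now on $\Sigma$ is minimal. Let $h$ be the distance to $\Sigma$ in $\MN$ and let $P$ be the nearest point projection onto $\Sigma$. Near $\Sigma$ the function $h^2$ is smooth and $P$ is a smooth submersion. Let $H_y=(\ker dP_y)^\perp\subset T_y\MN$, and let $J(y)>0$ be the Jacobian of $dP_y$ restricted to the plane $H_y$. If $\dim\MN=2$, then $h=0$ and $P$ is the identity.

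The next lemma is classical. It is the only place where minimality is used.

\begin{lemma}\label{lem:jac}
There is $\delta>0$ such that $h^2$ and $P$ are smooth on $\{h<2\delta\}$ and
\[ J\le1+\frac{h^2}{8\delta^2},\qquad \abs{dP(\xi)}\le2\abs{\xi}\qquad\text{on }\{h\le\delta\}. \]
\end{lemma}

\begin{proof}
On $\Sigma$ the map $dP$ is the orthogonal projection onto $T\Sigma$. This gives $J=1$ on $\Sigma$, and the second bound for small $\delta$.

Let $\nu$ be a normal vector field and $G_t(p)=\exp_p(t\nu(p))$. The Jacobian of $G_t$ is $1+t\Div_\Sigma\nu+O(t^2)=1+O(t^2)$, because $\Sigma$ is minimal. The plane $dG_t(T_p\Sigma)$ makes an angle $O(t)$ with $H_{G_t(p)}$. So the Jacobian of $dP$ on this plane is $J(G_t(p))(1+O(t^2))$. Since $P\circ G_t$ is the identity, $J(G_t(p))=1+O(t^2)$. Thus $dJ=0$ along $\Sigma$, and $J\le1+\Lambda h^2$ near $\Sigma$ for some $\Lambda$. Choose $\delta$ so small that $8\Lambda\delta^2\le1$.
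\end{proof}

The number $\delta$ depends only on $\Sigma\subset\MN$. It is fixed before $g$ is chosen.

\begin{lemma}\label{lem:cal}
Let $g$ be admissible and $g\sigma=d\eta$ with $\norm{\eta}\le\delta/32$. Then there is a calibration $\omega$ that equals $P^*(g\sigma)$ at the points of $\Sigma$ and satisfies
\begin{equation}\label{eq:strict}
\Phi_\omega(y,L)\le\frac12\Bigl(1-\frac{s}{4}\Bigr)\abs{L}^2,\qquad s=\min\Bigl\{1,\frac{h(y)^2}{\delta^2}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with
\[ \chi(0)=1,\qquad \chi(s)\le1-\frac s2\ \text{ on }[0,1],\qquad \chi=0\ \text{ on }[1,\infty),\qquad\abs{\chi'}\le2, \]
and define
\[ \omega=d\Bigl(\chi\bigl(h^2/\delta^2\bigr)\,P^*\eta\Bigr), \]
where the form in brackets is extended by zero to $\MN$. Then $\omega$ is smooth and exact. It vanishes on $\{h\ge\delta\}$, where \eqref{eq:strict} is clear. On $\{0<h<\delta\}$ we have
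\begin{equation}\label{eq:omega}
\omega=\chi(s)\,P^*(g\sigma)+\frac{2\sqrt s}{\delta}\,\chi'(s)\,dh\wedge P^*\eta ,
\end{equation}
and on $\Sigma$ the second term is absent.

Fix $y$ with $h(y)<\delta$ and $L:\R^3\to T_y\MN$. Let $\gamma^1,\gamma^2$ be orthonormal covectors that vanish on $\ker dP_y$, ordered so that $P^*\sigma=J\gamma^1\wedge\gamma^2$. Put
\[ A^2=\abs{\gamma^1\circ L}^2+\abs{\gamma^2\circ L}^2,\qquad B=\abs{dh\circ L}, \]
with $B=0$ if $y\in\Sigma$. The unit vector $\nabla h$ lies in $\ker dP$, hence $A^2+B^2\le\abs{L}^2$.

By \eqref{eq:cross}, $\abs{g}=1$ and lemma \ref{lem:jac}, the first term of \eqref{eq:omega} contributes to $\Phi_\omega(y,L)$ the amount
\[ \chi J\; g\cdot\bigl((\gamma^1\circ L)\times(\gamma^2\circ L)\bigr)\le\Bigl(1-\frac s2\Bigr)\Bigl(1+\frac s8\Bigr)\frac{A^2}{2}\le\Bigl(1-\frac{3s}8\Bigr)\frac{A^2}2 . \]
Each $P^*\eta_a$ is a linear combination of $\gamma^1,\gamma^2$ of norm at most $2\abs{\eta_a}$. So the second term contributes at most
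\[ \frac{4\sqrt s}{\delta}\cdot B\cdot 2\norm{\eta}A\le\frac{\sqrt s}{4}AB\le\frac{s}{16}A^2+\frac14B^2 . \]
Adding the two bounds gives
\[ \Phi_\omega(y,L)\le\frac12\Bigl(1-\frac s4\Bigr)A^2+\frac14B^2\le\frac12\Bigl(1-\frac s4\Bigr)\abs{L}^2. \qedhere \]
\end{proof}

\begin{remark}\label{rem:equality}
Suppose $\Phi_\omega(y,L)=\frac12\abs{L}^2$ and $L\neq0$. Then $y\in\Sigma$ by \eqref{eq:strict}, and equality holds throughout $g\cdot((\gamma^1\circ L)\times(\gamma^2\circ L))\le\frac12A^2\le\frac12\abs{L}^2$. So $L$ maps onto $T_y\Sigma$ and
\begin{equation}\label{eq:equality}
L^\sharp\sigma=\tfrac12\abs{L}^2\,g(y).
\end{equation}
\end{remark}

\section{Minimality and uniqueness}\label{sec:min}
Take $\delta$ from lemma \ref{lem:jac}, then $g$ from lemma \ref{lem:osc} with $\epsilon=\delta/32$, and finally $\omega$ from lemma \ref{lem:cal}. Set $Q_0=\deg g$ and $u=u_g$. By lemma \ref{lem:cone} the form $\omega$ calibrates $u$, so $u$ is energy minimizing by lemma \ref{lem:calmin}.

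\begin{lemma}\label{lem:unique}
Suppose $v\in W^{1,2}_{loc}(\R^3,\A_{Q_0}(\MN))$ agrees with $u$ outside a ball $B$ and $\int_B\abs{Dv}^2=\int_B\abs{Du}^2$. Then $v=u$.
\end{lemma}

\begin{proof}
By \eqref{eq:deficit} the map $v$ is calibrated by $\omega$, so remark \ref{rem:equality} applies to a.e.\ nonzero $Dv_l$. Let $\rho\ge0$ be a smooth function on $\MN$ that vanishes exactly on $\Sigma$. We have $d\rho=0$ on $\Sigma$, and $Dv_l=0$ a.e.\ on $\{v_l\notin\Sigma\}$. Hence $\sum_l\rho(v_l)$ has zero gradient. It vanishes outside $B$, so $v$ takes its values in $\Sigma$.

Define a measure $\mu_v$ on $\R^3\times\Sigma$ by
\[ \int\psi\,d\mu_v=\int_{\R^3}\sum_l\psi(x,v_l(x))\,\abs{Dv_l(x)}^2\,dx, \]
and $\mu_u$ likewise. The difference $\mu_v-\mu_u$ is a finite signed measure with compact support. For $k\in\R^3\setminus\{0\}$ let $m_k$ be the complex measure on $\Sigma$ given by
\[ \int_\Sigma\psi\,dm_k=\int e^{ik\cdot x}\,\psi(y)\,d(\mu_v-\mu_u)(x,y). \]
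If $\Sigma$ is not orientable we regard $m_k$ as a $\tau$-invariant measure on $\hS$. We claim that $m_k=0$.

Let $f$ be a smooth function on $\hS$, with mean zero if $\Sigma$ is orientable and with $f\circ\tau=-f$ if it is not. In both cases $f\sigma$ is an exact form on $\Sigma$. By lemma \ref{lem:stokes} and \eqref{eq:equality} the vector field
\[ \sum_lDv_l^\sharp(f\sigma)=\frac12\sum_l\abs{Dv_l}^2\,(fg)(v_l) \]
is divergence free. The same holds for $u$. The difference of the two fields has compact support, and testing its divergence with $e^{ik\cdot x}$ gives
\[ \int f\,(k\cdot g)\,dm_k=0 . \]
If $\Sigma$ is not orientable, the measure $(k\cdot g)m_k$ is odd under $\tau$ and annihilates all odd functions, so it is zero. If $\Sigma$ is orientable, we get $(k\cdot g)m_k=c\,\h^2$ on $\Sigma$ for a constant $c$. The smooth function $k\cdot g$ vanishes along a curve, so $1/(k\cdot g)$ is not integrable. As $m_k$ is finite, $c=0$.

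In both cases $m_k$ is concentrated on $Z=\{k\cdot g=0\}$. This set is the preimage of a great circle, hence a finite union of points and smooth curves. Almost everywhere on $\{v_l\in Z\}$ the differential $Dv_l$ has rank at most one, and then it vanishes by remark \ref{rem:equality}. So $\mu_v(\R^3\times Z)=0$, and likewise for $u$. This proves the claim.

By uniqueness of the Fourier transform $\mu_v=\mu_u$. Therefore, for a.e.\ $x$,
\[ \sum_l\abs{Dv_l(x)}^2\llbracket v_l(x)\rrbracket=\sum_l\abs{Du_l(x)}^2\llbracket u_l(x)\rrbracket . \]
The map $\iota$ is injective on each fibre of $g$. So for a.e.\ $x$ the right hand side consists of $Q_0$ distinct points, and their weights are positive by lemma \ref{lem:sheet}. Hence $v(x)=u(x)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main}]
For $N=3$ and $Q=Q_0$ the claims follow from lemmas \ref{lem:calmin}, \ref{lem:cone} and \ref{lem:unique}, since a map on a ball with the same trace as $u$ can be extended by $u$. For $Q>Q_0$ fix $y_0\in\Sigma$. The map $u+(Q-Q_0)\llbracket y_0\rrbracket$ is again calibrated by $\omega$, and it has the same image and the same H\"older singular set. For $N>3$ use the last claim of lemma \ref{lem:calmin}.
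\end{proof}

\begin{remark}\label{rem:eight}
The degree of $g$ cannot be small in general. Let $\Sigma$ be a great two-sphere in $\Sp^n$, $n\ge3$, and suppose that $u_g$ is minimizing for some admissible $g$ of degree $Q$. Take a unit vector $e$ orthogonal to the span of $\Sigma$ and a radial function $\psi\in C_c^\infty(\R^3)$. The competitor $\sum_l\llbracket\cos(t\psi)(u_g)_l+\sin(t\psi)e\rrbracket$ has energy density $Qt^2\abs{D\psi}^2+\cos^2(t\psi)\abs{Du_g}^2$. Letting $t\to0$ and using \eqref{eq:energy} we get
\[ 4\pi Q\int_0^\infty r^2\psi'(r)^2\,dr\ge8\pi\int_0^\infty\psi(r)^2\,dr . \]
The best constant in Hardy's inequality is $\frac14$, so $Q\ge8$.
\end{remark}

\section{Consequences for the regularity theory}\label{sec:cons}

\subsection{Targets for which the dimension bound is attained}

\begin{proof}[Proof of corollary \ref{cor:main}]
By theorem \ref{theo:main} it suffices to find one closed embedded minimal surface in $\MN$.

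(i) If $\dim\MN=2$ take $\Sigma=\MN$. Every closed Riemannian three-manifold contains a closed embedded minimal surface by the theorem of J.~Pitts \cite{Pitts}.

(ii) Take a great two-sphere. It lies in a closed hemisphere.

(iii) Every closed Riemannian manifold of dimension at least four contains a closed branched minimal surface, by \cite{Existence}; in dimensions four and five this was shown earlier by D.~R.~Cheng and X.~Zhou \cite{CZ}. Such a surface covers a prime one, possibly nonorientable, that is, one which is not a nontrivial branched cover of another. For a generic metric all prime closed minimal surfaces are free of branch points and have transversal self-intersections, by J.~D.~Moore \cite{Moore}; for transversality see also B.~White \cite{White}. In dimension at least five they are therefore embedded.

(iv) Minimize area in a nonzero class of $H_2(\MN;\Z_2)$. For a generic metric the minimizer is a smoothly embedded minimal surface, by \cite{White}.
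\end{proof}

\begin{remark}
In case (ii) the singularity has no topological cause. The surface $\Sigma$ can be contracted in $\Sp^n$, so the boundary values of $u$ on $\partial B_1\subset\R^3$ have continuous extensions of finite energy. By lemma \ref{lem:unique} each of them has strictly more energy than $u$.
\end{remark}

\begin{remark}
Translates and superpositions of maps calibrated by $\omega$ are again calibrated by $\omega$. So every finite set $S\subset\R^3$ is the H\"older singular set of a minimizer with values in $\Sigma$, namely $\sum_{a\in S}u(\cdot-a)$.
\end{remark}

\subsection{Continuous entire minimizers}
We replace the rays through the origin by a twisted family of lines. This family is a classical example in the theory of harmonic morphisms, see \cite{BW}.

\begin{proof}[Proof of theorem \ref{theo:entire}]
Keep $g$ and $\omega$ as in section \ref{sec:min}. The assignment
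\[ a+ib\longmapsto\bigl(\theta\mapsto a^\top+\theta\times b\bigr) \]
is an $SO(3)$-equivariant complex linear isomorphism from $\C^3$ onto the holomorphic vector fields of $\Sp^2$. A nonzero such field has two zeros, counted with multiplicity. Its discriminant is an invariant quadratic form, so the zeros coincide exactly when $(a+ib)\cdot(a+ib)=0$.

For $x\in\R^3$ let $V_x$ be the field corresponding to $x+ie_3$. It is never the zero field, so its unordered pair of zeros $\theta_1(x),\theta_2(x)$ depends continuously on $x$. The zeros are simple unless $x$ lies on the circle $C=\{\abs{x}=1,\ x_3=0\}$. At a simple zero the linearization of $V_x$ is multiplication by a nonzero complex number. Differentiating $V_x(\theta_j(x))=0$ shows that the local branches $\theta_j$ satisfy \eqref{eq:lines}. Moreover a given $\theta$ is a zero of $V_x$ exactly when $x$ lies on the line $\ell(\theta)=e_3\times\theta+\R\theta$.

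Define
\[ w(x)=\sum_{j=1}^2\ \sum_{p\in g^{-1}(\theta_j(x))}\llbracket\iota(p)\rrbracket . \]
This map is continuous and its image is $\Sigma$, so it is not constant. Outside $C$ and the lines $\ell(\theta)$ of the finitely many critical values $\theta$ of $g$, it is locally a sum of smooth maps as in lemma \ref{lem:sheet}. The two-dimensional Jacobian of each of them is $\frac12\abs{Dw_l}^2$. The coarea formula gives
\[ \int_{B_R}\abs{Dw}^2=2\int_{\hS}\h^1\bigl(\ell(g(p))\cap B_R\bigr)\,d\h^2(p)\le4R\,\h^2(\hS). \]
As in lemma \ref{lem:cone} we conclude that $w\in W^{1,2}_{loc}$ and that $\omega$ calibrates $w$. By lemma \ref{lem:calmin} the map $w$ is energy minimizing.
\end{proof}

\appendix
\section{Pull-back of forms by $Q$-valued functions}
For a smooth form $\alpha$ on $\R^m$ and $v\in W^{1,2}_{loc}(\Omega,\A_Q(\R^m))$ let $v^*\alpha=\sum_lv_l^*\alpha$, computed with the approximate differentials. It does not depend on the selection $v_1,\dots,v_Q$. The following fact is standard. It applies to forms on $\MN$ or $\Sigma$ after extending them to $\R^m$.

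\begin{lemma}\label{lem:stokes}
If $\beta$ is a smooth compactly supported $1$-form on $\R^m$, then $d(v^*\beta)=v^*(d\beta)$ in the sense of distributions on $\Omega$.
\end{lemma}

\begin{proof}
It suffices to work on a ball $B$ with $4B\subset\subset\Omega$. Suppose first that $v$ is Lipschitz. Its graph is the current $\alpha\mapsto\int_B\sum_l(\mathrm{id},v_l)^*\alpha$, and this current has no boundary in $B\times\R^m$ by \cite[Theorem 2.1]{DS2}. Evaluating it on $d(\zeta\wedge\beta)$, where $\zeta$ is a test form of degree $N-2$ on $B$, gives the claim.

In general let $M\in L^2$ be the maximal function of $\abs{Dv}\mathbf 1_{4B}$ and $K_t=B\cap\{M\le t\}$. Then $t^2\abs{B\setminus K_t}\to0$ as $t\to\infty$. After removing a null set, $v$ is $Ct$-Lipschitz on $K_t$. By \cite[Theorem 1.7]{DS} its restriction to $K_t$ has a $Ct$-Lipschitz extension $v^t:B\to\A_Q(\R^m)$. The approximate differentials of $v$ and $v^t$ agree a.e.\ on $K_t$, and
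\[ \int_{B\setminus K_t}\bigl(\abs{Dv}^2+\abs{Dv^t}^2\bigr)\to0 . \]
Hence $(v^t)^*\beta\to v^*\beta$ and $(v^t)^*d\beta\to v^*d\beta$ in $L^1(B)$, and the identity passes to the limit.
\end{proof}

\end{document}
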